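\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lema}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[subsection]{Remark}
\newtheorem{defe}[subsection]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\bd}{\mathbf d}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fD}{\mathfrak D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{A Torelli type theorem for stable curves}
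\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every stable curve is determined by its moduli space of stable Gieseker vector bundles of rank $n\geq 2$ and degree $d$, apart from explicit exceptions in which $n\leq 3$ and $n$ divides $d$. The curve may be reducible and may have any number of nodes. The same holds for the moduli space of semistable torsion-free sheaves. For that space we also give counterexamples for each exceptional genus, rank and degree.
\end{abstract}

\maketitle

\section{Introduction}

By Torelli's theorem, a smooth projective curve can be recovered from its principally polarised Jacobian. In higher rank no polarisation is needed. Mumford--Newstead \cite{MN}, Tyurin \cite{Ty} and Narasimhan--Ramanan \cite{NR2} recovered a curve of genus $g\geq2$ from its moduli space of stable bundles with fixed determinant when rank and degree are coprime. Kouvidakis--Pantev \cite{KP} removed the coprimality for $g\geq 3$.

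For stable curves the rank one theorem is false, and Caporaso--Viviani \cite{CV} described how it fails. In rank $n\geq 2$ and degree $d$, a stable curve $Y$ has two standard moduli spaces: the space $G_Y(n,d)$ of stable Gieseker vector bundles \cite{Gi,NS2,Sc}, and the space $U_Y(n,d)$ of semistable torsion-free sheaves \cite{Se,Pa}. We take both with respect to the canonical polarisation. The Torelli theorems known to us for these spaces concern curves with one node. In rank two with fixed odd determinant, Basu \cite{Ba} treated curves with two smooth components, and Basu--Dan--Kaur \cite{BDK} treated irreducible curves of genus at least $4$ with non-hyperelliptic normalization. The closest result is due to Basu and Das \cite{BD}. They show that $G_Y(n,d)$ determines an irreducible curve with one node if $\gcd(n,d)=1$ and either $n=2$ or $g\geq4$. They also point out that no such theorem was available for torsion-free sheaves on an irreducible nodal curve of higher genus. In a different direction, Belmans--Galkin--Mukhopadhyay \cite{BGMu} recover a trivalent graph from the associated toric degeneration in rank two.

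In this article we treat all stable curves. Call a triple $(Y,n,d)$, with $Y$ of genus $g$, \emph{exceptional} in the following two cases:
\begin{enumerate}
\item[(E1)] $n\leq 3$, $d\equiv n(g-1) \pmod{2n(g-1)}$, and $Y$ has an elliptic tail;
\item[(E2)] $g=n=2$ and $d$ is even.
\end{enumerate}
No triple is exceptional if $n\geq4$, or if $n$ does not divide $d$. In particular the coprime case is never exceptional.

\begin{thm}\label{main}
Let $Y$ and $Y'$ be stable curves and let $n,n'\geq2$. Suppose that $(Y,n,d)$ and $(Y',n',d')$ are not exceptional. If
\[
G_Y(n,d)\cong G_{Y'}(n',d')\qquad\text{or}\qquad U_Y(n,d)\cong U_{Y'}(n',d'),
\]
then $n=n'$ and $Y\cong Y'$.
\end{thm}

The exceptions cannot be dropped.

\begin{thm}\label{sharp}
Fix $g,n\geq2$ and $d$. The space $U_Y(n,d)$ distinguishes all stable curves of genus $g$ if and only if neither of the following holds:
\begin{enumerate}
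\item $n\leq3$ and $d\equiv n(g-1)\pmod{2n(g-1)}$;
\item $g=n=2$ and $d$ is even.
\end{enumerate}
In case $(1)$ with $n=2$, the space $G_Y(2,d)$ also fails to distinguish them.
\end{thm}

For $G_Y(n,d)$ this leaves two cases, which we do not decide: (E1) with $n=3$, and $g=n=2$ with $4\mid d$.

Our strategy differs from that of \cite{BD}, where the deepest singular stratum is identified with a moduli space of parabolic bundles. We recover the Hitchin map on a cotangent bundle and read off the curve from its discriminant. For smooth curves this method comes from \cite{KP,HR,BGM}, and our last step, by projective duality, follows \cite{BGM}. For a nodal curve there are two new difficulties: the Hitchin fibres are not compact, and non-stable bundles may form divisors in them. We choose a component of the moduli space on which such divisors are absent or can be listed (Section \ref{S4}). We then use the double locus of the moduli space to control functions at infinity, and to pass to a neighbouring component when a divisor does occur (Section \ref{S5}). The counterexamples are in Section \ref{S6}, and the theorems are proved in Section \ref{S7}.

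\section*{Notations and Conventions}

\begin{itemize}
\item We work over $\C$. The curve $Y$ is stable of genus $g\geq2$, possibly smooth, with dualising sheaf $\omega$. Its irreducible components are $Y_v$, and the normalization $X_v$ of $Y_v$ has genus $g_v$.
\item The two points of $\bigsqcup X_v$ over a node are its \emph{branches}. If $p$ is a branch, $q$ denotes the other branch of the same node.
\item For a subcurve $Z$ we put $w_Z=\deg\omega|_Z$, and $w_v=w_{Y_v}$. We write $g_Z$ for its arithmetic genus and $\partial Z$ for the set of nodes joining $Z$ to the rest of $Y$. Thus $w_Z=2g_Z-2+|\partial Z|$.
\item A component with $w_v=1$ is either an \emph{elliptic tail} (smooth or nodal of arithmetic genus one, with $|\partial Y_v|=1$) or a \emph{tripod} (smooth rational, with $|\partial Y_v|=3$). ``Tail'' always means elliptic tail.
\item Cutting $Y$ at all separating nodes gives its \emph{blocks}. They are the vertices of a tree.
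\item We put $\chi=d+n(1-g)$, $\delta=d/(2g-2)$ and $N=n^2(g-1)+1$. A multidegree is written $\bd=(d_v)$, and $d_Z=\sum_{Y_v\subset Z}d_v$.
\end{itemize}

\section{Basic definitions and results}

\begin{defe}
For a torsion-free sheaf $F$ of rank $r_v$ on $Y_v$, put
\[
\eps(F)=n\chi(F)-\frac{\chi}{2g-2}\sum_v r_vw_v .
\]
Let $E$ be torsion-free, of rank $n$ on each component, with $\chi(E)=\chi$. It is \emph{stable} (\emph{semistable}) if $\eps(F)<0$ ($\eps(F)\leq0$) for all $0\neq F\subsetneq E$. At each node $E$ has the form $\cO^{n-b}\oplus\mathfrak m^{b}$.
\end{defe}

\begin{rema}\label{tailrank}
Suppose $\eps(F)=0$, and $F$ has either rank $1$ on a tail and $0$ elsewhere, or rank $n-1$ on a tail and $n$ elsewhere. Then $\chi/(2g-2)\in n\Z$, which is the congruence in (E1).
\end{rema}

\begin{defe}
Let $\rho:\widehat Y\to Y$ be obtained by inserting chains of projective lines at some nodes. A \emph{Gieseker vector bundle} is a vector bundle $\mathcal E$ on $\widehat Y$ which is globally generated of positive degree on each inserted line and has $\rho_*\mathcal E$ torsion-free. It is \emph{stable} if $\rho_*\mathcal E$ is stable. Isomorphisms are taken over the identity of $Y$.
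\end{defe}

\subsection{The moduli spaces}\label{facts}
Let $U_Y^s\subset U_Y(n,d)$ be the stable locus, and let $M$ denote either $G_Y(n,d)$ or $U_Y^s$. We do not divide by the automorphisms of $Y$. We use the following facts; see \cite{Se,Pa,Fa} for sheaves and \cite{Gi,NS2,Sc} for Gieseker bundles.
\begin{enumerate}
\item $M$ has a universal family \'etale locally. The map $G_Y(n,d)\to U_Y^s$ is an isomorphism over the locus where $b\leq1$ at every node.
\item Consider a deformation of $Y$ in which the node $e$ has equation $xy=t_e$. Up to smooth factors, the relative stack of torsion-free sheaves is locally the fibre product over the base of the schemes $\{PQ=QP=t_e I\}$, where $P,Q$ are $b\times b$ matrices. For Gieseker bundles the factors are $\{u_0\cdots u_k=t_e\}$, where $k$ is the length of the chain.
\end{enumerate}
So the smooth locus of $M$ is dense, has dimension $N$, and consists of the vector bundles on $Y$. Let $B^{\bd}$ be its part of multidegree $\bd$, which is irreducible or empty. Where $M$ has exactly two branches, a smoothing of $Y$ with regular total space induces a smoothing of $M$ with local equation $xy=t$.

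We also use the following fact about an integral curve of arithmetic genus one, smooth or nodal. Stable bundles exist exactly for coprime rank and degree, and they are determined by their rank and determinant \cite{At,BK}.

\subsection{The double locus}\label{charts}
This description is from \cite{Bh,NS1}. Fix a branch $p$. Let $\fB_p^{\bd}$ be the stack of pairs $(V,\gamma)$, where $V$ is a bundle of rank $n$ and multidegree $\bd$ on the normalization of $Y$ at this one node, and $\gamma:V_p\to V_q$ has corank at most one. It is smooth and irreducible, and so is the divisor $\fD_p^{\bd}=\{\det\gamma=0\}$. The sections $s$ of $V$ with $\gamma s(p)=s(q)$ form a torsion-free sheaf on $Y$, with $b$ equal to the corank of $\gamma$. Let $B_p^{\bd}\supset D_p^{\bd}$ be the moduli spaces of the pairs for which this sheaf is stable. Then $B_p^{\bd}\setminus D_p^{\bd}=B^{\bd}$.

A sheaf in $D_p^{\bd}$ also comes from a unique point of $D_q^{\bd_1}$. To obtain it, enlarge $V$ at $p$ along $\ker\gamma$ and shrink it at $q$ along $\im\gamma$. So $\bd_1$ is obtained from $\bd$ by adding $1$ on the component of $p$ and subtracting $1$ on that of $q$. The spaces $B_p^{\bd}$ and $B_q^{\bd_1}$ are the two branches of $M$ along this divisor.

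\subsection{Regluing vector fields}\label{reglue}
Let $x$ be a smooth point of $Y$, with a local coordinate, and let $\mathcal E$ be a local universal family on $M$. The connecting homomorphism of
\[
0\to\mathcal End\,\mathcal E\to\mathcal End\,\mathcal E(x)\to\mathcal End\,\mathcal E_x\to0
\]
turns a section $\xi$ of $\mathcal End\,\mathcal E_x$ into a first order deformation of $\mathcal E$, hence into a derivation of $\cO_M$. We call these derivations \emph{regluing fields}. They are defined at singular points of $M$ too. The same construction extends them to the smoothing in \ref{facts}, as derivations which kill $t$.

\begin{lema}\label{codim}
If $(Y,n,d)$ is not exceptional, then $U_Y(n,d)\setminus U_Y^s$ has dimension at most $N-3$.
\end{lema}
\begin{proof}
Every torsion-free sheaf of ranks $r=(r_v)$ arises as in \ref{charts} from bundles on the $X_v$ and one linear map $V_p\to V_q$ for each node. Write $r_p$ for the rank on the component of $p$. The stable sheaves of ranks $r$ then depend on at most
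\[
1+\sum_v r_v^2(g_v-1)+\sum_e r_pr_q=1+\tfrac12\sum_v w_vr_v^2-\tfrac12\sum_e(r_p-r_q)^2
\]
parameters. So the sums of $m\geq2$ stable sheaves with $\eps=0$ and ranks $r^1,\dots,r^m$ form a locus of dimension at most
\begin{equation}\label{kappa}
N-1-\sum_{i=1}^m\bigl(\kappa(r^i)-1\bigr),\qquad 2\kappa(r)=\sum_v w_vr_v(n-r_v)+\sum_e(r_p-r_q)^2 .
\end{equation}
It suffices to show that $2\kappa(r)\geq4$ for each summand. Let $Z$ be the subcurve where $0<r_v<n$. If $Z$ is empty, then $2\kappa\geq n^2$. Otherwise $2\kappa\geq(n-1)w_Z+|\partial Z|$. Since $w_Z\equiv|\partial Z|\pmod 2$, the inequality $2\kappa\leq3$ leaves two possibilities. Either $Z=Y$ and $g=n=2$, and then $\eps=0$ gives (E2). Or $n\leq3$, $Z$ is a tail and the ranks are as in Remark \ref{tailrank}, which gives (E1).
\end{proof}

\section{The spectral curve associated to a cotangent vector}

The cotangent space of $B^{\bd}$ at $E$ is the space $H^0(\mathcal End\,E\otimes\omega)$ of Higgs fields. A Higgs field $\phi$ takes the value $\tr(\xi\phi(x))$ on the regluing vector of $\xi\in\End E_x$.

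This extends to the logarithmic cotangent bundle of $\fB_p^{\bd}$; compare \cite{Gi,BBN,Da}. The Lie algebra $\End V_p\oplus\End V_q$ generates the vector fields on $\{\operatorname{corank}\gamma\leq1\}$ which are logarithmic along $\det\gamma=0$. A computation at $\gamma=\operatorname{diag}(1,\dots,1,t)$ shows that the kernel at $\gamma$ is
\[
\mathfrak h=\{(\xi_p,\xi_q):\ \gamma\xi_p=\xi_q\gamma,\ \tr\xi_p=\tr\xi_q\},
\]
and that $\mathfrak h$ is its own orthogonal for the difference of the trace forms. Let $\mathcal A$ be the sheaf on $Y$ of endomorphisms of $V$ whose pair of values at $p,q$ lies in $\mathfrak h$. Then the logarithmic tangent space is $H^1(\mathcal A)$, of dimension at least $N$, and its dual is $H^0(\mathcal A\otimes\omega)$. We again call elements of the dual Higgs fields. If $\gamma$ is singular, let $\lambda(\phi)$ be the eigenvalue of $\operatorname{Res}_p\phi$ on $\ker\gamma$. Up to sign, it is the residue of the covector $\phi$ along $\fD_p^{\bd}$.

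\subsection{The Hitchin fibres}
Put $A_i=H^0(\omega^i)$ and $A=A_1\oplus\dots\oplus A_n$, so that $\dim A=N$. Let $h(\phi)\in A$ be the characteristic polynomial of $\phi$. Each $a\in A$ defines a spectral curve $\pi:S_a\to Y$ in the total space of $\omega$. Direct image identifies families of line bundles on $S_a$ with families of everywhere regular Higgs bundles with polynomial $a$ \cite{Hi,BNR}.

Let $A^\circ$ be the open set where $S_a$ is \'etale over the nodes and smooth elsewhere. It contains a general element of $A_n$, because $\omega^n$ is base point free. Let $a\in A^\circ$. Then $S_a$ is nodal, and it is irreducible over each $Y_v$ since $w_v>0$. All Higgs bundles with polynomial $a$ are regular. Those of multidegree $\bd$ form a torsor $P_a^{\bd}$ under the semi-abelian variety $J_a=\Pic^0(S_a)$. Let $J_v\subset J_a$ be the connected subgroup generated by differences of smooth points of $S_a$ over $Y_v$. These subgroups generate $J_a$.

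Over a node with branches $p,q$, a line bundle $L$ on $S_a$ has $n$ gluing maps $t_{p,j}:L_{p_j}\to L_{q_j}$. Allowing $t_{p,j}$ to vanish adds an irreducible divisor $D_{a,p,j}$ to $P_a^{\bd}$. The points of these $n$ divisors are exactly the Higgs fields with polynomial $a$ on points of $\fD_p^{\bd}$.

Call a bundle, or a point of $\fD_p^{\bd}$, \emph{very stable} if it has no nonzero nilpotent Higgs field. The next lemma adapts a theorem of Laumon \cite{La}.

\begin{lema}\label{vs}
Let $\bd$ be any multidegree. A general bundle of multidegree $\bd$ is very stable, and so is a general point of $\fD_p^{\bd}$. For a very stable bundle $E$ the map $h_E:H^0(\mathcal End\,E\otimes\omega)\to A$ is finite and surjective. For $a\in A^\circ$, the torsor $P_a^{\bd}$ dominates the stack of bundles of multidegree $\bd$, and each $D_{a,p,j}$ dominates $\fD_p^{\bd}$.
\end{lema}
\begin{proof}
If the first assertion fails, there is a family of nonzero nilpotent Higgs fields $\psi$ whose base maps smoothly to the stack in question. After shrinking the base, the kernels of the powers of $\psi$ form flags of subbundles on the $X_v$. We may also assume that at each node the gluing map together with the two flags has constant isomorphism type, since there are finitely many types. Then every tangent vector to the stack comes from $H^1$ of the sheaf of endomorphisms which commute with the gluing maps and preserve the flags. So it is a sum of regluing vectors of flag-preserving elements $\xi$, and for these $\tr(\xi\psi(x))=0$. In the case of $\fD_p^{\bd}$ we also have $\lambda(\psi)=0$, so $\psi$ is an ordinary covector of $\fD_p^{\bd}$. In both cases $\psi=0$, a contradiction.

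The map $h_E$ is weighted homogeneous with $h_E^{-1}(0)=0$, hence finite. Its source has dimension at least $N$, so it is surjective. In the same way, at a very stable point of $\fD_p^{\bd}$ the map $(h,\lambda)$ is finite to the hypersurface in $A\times\C$ where $\lambda$ is a root of the polynomial at $p$. This hypersurface is irreducible, since its equation can be solved for $a_n(p)$. So $(h,\lambda)$ maps onto it. The dominance statements follow.
\end{proof}

\begin{lema}\label{flows}
Let $O\subset B^{\bd}$ be a nonempty open set of very stable bundles, and let $F_a$ be the fibre of $h:T^*O\to A$ over $a$. Then $h$ is smooth at $\phi$ if and only if $\phi$ is everywhere regular. If $h$ is smooth along $F_a$ and $S_a$ is reduced, then $F_a$ is open in $\Pic(S_a)$, and the Hamiltonian fields of the functions on $A$ restrict to exactly the invariant vector fields.
\end{lema}
\begin{proof}
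If $\phi(x)-z$ has corank at least two at a point $x\in Y$, then $\det(z-\phi(x))$ has zero differential at $\phi$. This is the pullback of a nonconstant affine function on $A$, so $h$ is not smooth at $\phi$. Conversely, $h$ is flat because its fibres are finite over $O$, and near a regular point the fibre is open in the smooth scheme $\Pic(S_a)$.

For $0\leq i<n$, represent a class in $H^1(\omega^{-i})=A_{i+1}^*$ by Laurent tails $\eta$ at smooth points. The Hamiltonian flow of $\sum\operatorname{Res}\eta\tr\phi^{i+1}/(i+1)$ keeps $\phi$ and multiplies the transition functions of $E$ at these points by $\exp(t\eta\phi^i)$. This computation takes place near smooth points and is the same as for a smooth curve \cite{Hi}. On line bundles the flow is translation in the direction $\eta z^i$, and these directions span $H^1(\cO_{S_a})=\bigoplus_i H^1(\omega^{-i})z^i$.
\end{proof}

\section{Description of the non-stable loci}\label{S4}

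In this section and the next, $(Y,n,d)$ is not exceptional.

\begin{defe}
A \emph{flow} for a multidegree $\bd$ of total degree $d$ assigns a real number $\tau_p$ to each branch, so that
\[
\tau_q=-\tau_p,\qquad d_v=\delta w_v+\sum_{p\in X_v}\tau_p .
\]
It is \emph{small} if $|\tau_p|\leq\frac12$ for all $p$, with strict inequality at non-separating nodes.
\end{defe}

The flows for $\bd$ form an affine space under the real cycle space of the dual graph. If a separating node cuts off the subcurve $Z\ni p$, then $\tau_p=d_Z-\delta w_Z$, and $w_Z$ is odd.

\begin{lema}\label{central}
There is a multidegree $\bd$ with a small flow which has the following properties. If $n=3$, the three values $\tau_p$ on a tripod are not all $\frac12$ and not all $-\frac12$. If $n=2$ and $\delta\in\frac12+\Z$, then:
\begin{enumerate}
\item[(P1)] $d_Z\not\equiv g_Z\pmod2$ for every block $Z\neq Y$ with $w_Z=2$;
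\item[(P2)] two adjacent blocks which are tripods do not both have odd degree;
\item[(P3)] a tail and an adjacent block which is a tripod have degrees of the same parity.
\end{enumerate}
\end{lema}
\begin{proof}
Take any multidegree and a general flow for it. Its values at non-separating nodes are not in $\frac12+\Z$. Changing the values by integers gives a small flow for another multidegree. At the separating nodes with $|\tau_p|=\frac12$ we may still choose the signs. For $n=3$, fix a leaf of the tree of blocks, and at each such node give the positive sign to the branch nearer to that leaf.

Let $n=2$ and $\delta\in\frac12+\Z$, and assume that there are at least two blocks. Every separating node has $|\tau_p|=\frac12$. Changing its sign changes the parity of the degree on the two adjacent blocks. So we can prescribe any parities on the blocks whose sum is that of $d$. Start with parities which satisfy (P1) and are even on the blocks with $w_Z=1$. If the sum is wrong, make the first available change in this list:
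\begin{itemize}
\item change a block with $w_Z\geq3$;
\item change a tail whose adjacent block is not a tripod;
\item change a tripod block adjacent to exactly two tails, together with these tails.
\end{itemize}
Each change preserves (P1)--(P3). If none is available, all leaves are tails adjacent to tripods, and the end of a longest path in the tree shows that $Y$ is a tripod with three tails. Then $d=4\delta$ is even, and no change was needed.
\end{proof}

Fix such a $\bd$ and call it \emph{central}. Suppose $n=2$ and $T$ is a tail with $d_T$ odd. The flow is nonzero at its node, since otherwise $\delta$ is an odd integer and (E1) holds. Name the branches so that $\tau_p<0$, and let $\bd^T$ be the multidegree $\bd_1$ of \ref{charts}. Replacing $\tau_p$ by $\tau_p+1\in[\frac12,1)$, and $\tau_q$ accordingly, gives a flow for $\bd^T$.

\subsection{A dimension count}
Let $E$ come from bundles $V_v$ on the $X_v$ and gluing maps $\gamma$. A saturated subsheaf $0\neq F\subsetneq E$ is given by subbundles $F_v\subset V_v$, of ranks $r_v$. At a node $e$ with gluing map $\gamma:V_p\to V_q$ put
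\[
k_e=\dim(F_p\cap\gamma^{-1}F_q),\quad l_e=\operatorname{codim}(\gamma F_p+F_q),\quad \alpha_p=r_p-k_e,\quad\alpha_q=r_q-k_e .
\]
Thus $n=k_e+l_e+\alpha_p+\alpha_q$. These numbers are nonnegative, except that $\alpha_q=-1$ can occur when $\gamma$ has corank one. Define
\begin{equation}\label{cdef}
c(F)=\sum_v\bigl(n\deg F_v-r_vd_v+r_v(n-r_v)(g_v-1)\bigr)+\sum_e k_el_e .
\end{equation}
For any flow $\tau$ for the multidegree of $V$ we have
\begin{equation}\label{key}
c(F)=\eps(F)+\tfrac12\sum_v w_vr_v(n-r_v)+\sum_p\bigl(\tfrac12\alpha_p^2-\tau_p\alpha_p\bigr),
\end{equation}
where the last sum is over all branches. Indeed, $\chi(F)=\sum_v\chi(F_v)-\sum_e(n-l_e)$ gives
\[
\eps(F)=\sum_v(n\deg F_v-r_vd_v)-\sum_p\bigl(\tfrac n2-\tau_p\bigr)\alpha_p ,
\]
and at each node
\[
2k_el_e+n(\alpha_p+\alpha_q)=r_p(n-r_p)+r_q(n-r_q)+\alpha_p^2+\alpha_q^2 .
\]

Let $Z$ be the subcurve where $0<r_v<n$. For the multidegrees $\bd$ and $\bd^T$ we claim:
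\begin{equation}\label{pos}
\text{if }\eps(F)\geq0\text{ and all }\alpha_p\geq0,\text{ then }c(F)>0 .
\end{equation}
For $\bd$, each term of the last sum in \eqref{key} is nonnegative. For $\bd^T$ at most one term is negative; it has $\alpha_p=1$ and is greater than $-\frac12$. This proves \eqref{pos} if $Z$ is not empty. If $Z$ is empty, each $\alpha_p$ is $0$ or $n$, and some $\alpha_p=n$, so the last sum is positive.

\begin{prop}\label{generic}
\leavevmode
\begin{enumerate}
\item A general bundle of multidegree $\bd$ or $\bd^T$ is stable.
\item Suppose some small flow for $\bd$ has $\tau_p<0$, or has $\tau_p=0$ and $n\geq3$. Then a general point of $\fD_p^{\bd}$ is stable.
\item If $p$ is a branch of the singular point of $T$, a general point of $\fD_p^{\bd^T}$ is stable.
\item Let $n=2$ and let $p$ be a branch of a separating node with $\tau_p=0$. At a general point of $\fD_p^{\bd}$, the only saturated $0\neq F\subsetneq E$ with $\eps(F)\geq0$ consists of the sections supported on the side of $p$. It has $\eps(F)=0$.
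\end{enumerate}
\end{prop}
\begin{proof}
Fix the discrete invariants of $F$. The term of $v$ in \eqref{cdef} is $-\chi(\mathcal Hom(F_v,V_v/F_v))$. This is the dimension of the stack of the $V_v$ minus that of the stack of pairs $F_v\subset V_v$. The linear maps $\gamma$ with given $k_e$ form an irreducible locus of codimension $k_el_e$, which contains invertible maps unless $\alpha_q=-1$. There are countably many choices of invariants. So if a general point has a subsheaf with $\eps(F)\geq0$, it has one which satisfies either $c(F)\leq0$, or $\alpha_q=-1$ and $c(F)\leq1$. By \eqref{pos} we must have $\alpha_q=-1$. This proves (1). It also proves (3), because there $\alpha_q=\alpha_p\geq0$.

In (2) and (4), the term of $q$ in \eqref{key} is $\frac12-\tau_p$. If $Z$ is not empty, the middle sum contributes at least $(n-1)/2$. If $Z$ is empty, then $\alpha_p=n-1$ and the term of $p$ is at least $(n-1)/2$. So $c(F)\geq\frac n2-\tau_p$, which proves (2).

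In (4) equality must hold, so $\eps(F)=0$. Here $\delta$ has odd denominator, so $|\tau|<\frac12$ everywhere, and $\alpha=0$ at all other nodes. Hence the rank of $F$ is constant on each side of the node. If $Z$ is not empty, it is one side and $w_Z=1$. Then Remark \ref{tailrank} gives (E1). So $Z$ is empty, and $F$ has rank $2$ on the side of $p$ and $0$ on the other.
\end{proof}

For $n=2$ and a tail $T$ on which the degree is odd, let $\Theta_T$ be the locus of line bundles $L$ in the Hitchin fibre such that $(\pi_*L)|_T$ is not stable. It is a proper closed subset, pulled back from $\Pic(S_a|_T)$.

\begin{prop}\label{divisors}
Let $a\in A^\circ$.
\begin{enumerate}
\item If $n\geq3$, the non-stable locus in $P_a^{\bd}$ contains no divisor. If $n=2$, each prime divisor in it lies in $\Theta_T$ for some tail $T$ with $d_T$ odd.
\item Each prime divisor in the non-stable locus of $P_a^{\bd^T}$ is invariant under $J_T$.
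\end{enumerate}
\end{prop}
\begin{proof}
Let $W$ be a prime divisor in the non-stable locus. In (1), choose $v$ such that $W$ is not $J_v$-invariant. In (2), take $Y_v=T$ and suppose that $W$ is not $J_T$-invariant.

The translates of $W$ by $\pm y$ move as $y$ varies in $S_a$ over $Y_v$. So by Lemma \ref{vs}, for general $y$ and general $L\in W$, both $\pi_*L(y)$ and $\pi_*L(-y)$ are very stable. They are the elementary modifications of $E=\pi_*L$ at $x=\pi(y)$ along a line $\ell\subset E_x$ and a hyperplane $H\subset E_x$.

Choose a saturated $0\neq F\subsetneq E$ with $\eps(F)\geq0$. Consider the Higgs fields $\psi$ on $E$ which kill $F$ and have image in $F\otimes\omega$. They are nilpotent. They are the sections of an extension of $\bigoplus_e\C^{k_el_e}$ by $\bigoplus_u\mathcal Hom(V_u/F_u,F_u)\otimes K_{X_u}$, so they form a space of dimension at least $c(F)$. The condition $\psi(x)\ell=0$ imposes at most $r_v$ linear equations, and it makes $\psi$ a Higgs field on $\pi_*L(y)$. The condition $\im\psi(x)\subset H$ imposes at most $n-r_v$ equations, and it makes $\psi$ a Higgs field on $\pi_*L(-y)$. Very stability and \eqref{pos} therefore give
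\begin{equation}\label{min}
0<c(F)\leq\min(r_v,n-r_v).
\end{equation}

\emph{The case $n\geq3$.} By \eqref{key} and \eqref{min}, $w_v\max(r_v,n-r_v)\leq2$. So $w_v=1$, the maximum is $2$, and all other contributions to \eqref{key} vanish. Thus $Z=Y_v$ and $\eps(F)=0$, and $\alpha_p\neq0$ only if $\alpha_p=1$ and $\tau_p=\frac12$. In particular, ranks on adjacent components differ by at most one. This excludes $n=4$, where $r_v=2$. For $n=3$, either $r_v=1$ and all other ranks are $0$, or $r_v=2$ and all other ranks are $3$. If $Y_v$ is a tail, Remark \ref{tailrank} gives (E1). If it is a tripod, its three values $\tau_p$ are all $\frac12$ or all $-\frac12$, against Lemma \ref{central}.

\emph{The case $n=2$.} Now $Y_v\subset Z$ and $c(F)=1$, and \eqref{key} gives $w_Z\leq2$. In (2), the components of $\Theta_{T'}$ for other tails $T'$ are $J_T$-invariant. So in both parts it suffices to reach a contradiction assuming that $E$ is stable on every tail where its degree is odd.

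For $Y_u\subset Z$ put $e_u=2\deg F_u-d_u$. The Higgs field given by $L$ does not preserve $F_u$, because $S_a$ is irreducible over $Y_u$. Hence $e_u\leq w_u$. By \eqref{cdef}, $c(F)$ is $\sum(e_u+g_u-1)$ plus the number of nodes of $Z$ at which the lines $F_p$ and $F_q$ agree. A tripod contributes $e_u-1\leq0$. A tail, together with its singular point if it has one, also contributes at most $0$. Indeed, a positive contribution would give a line subbundle of degree $(d_u+1)/2$ on it. It follows that $Z$ is connected and $w_Z=2$.

In (2), $Z$ then contains both sides of the node of $T$. That node contributes $\alpha_p^2\geq0$ to \eqref{key}, and $d_Z$ is the same for $\bd$ and $\bd^T$. So in both parts every node contributes zero to \eqref{key}. This means that $\alpha=0$ at the nodes of $Z$, and $|\tau_p|=\frac12$ on $\partial Z$. Therefore $1=\sum e_u+g_Z-1$, and
\[
d_Z\equiv g_Z\pmod 2 .
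\]
If $Z=Y$, this is (E2). Otherwise $\partial Z$ consists of a positive even number of separating nodes with $|\tau_p|=\frac12$. This gives $2\delta\in\Z$ and $\delta\notin\Z$, so (P1)--(P3) hold, and $Z$ is a union of blocks. One block contradicts (P1). Two tripods must both have $e_u=1$, contradicting (P2). A tripod and a tail contradict (P3). Two tails would give $Z=Y$.
\end{proof}

\section{Functions on the cotangent bundle}\label{S5}

Let $M'$ be one of the spaces of \ref{facts} for a triple $(Y',n',d')$ with $2\leq n'\leq n$. Let $\Phi$ be an isomorphism between open subsets of $M$ and $M'$ whose complements have codimension at least three. Fix a smooth point $x'\in Y'$ and $1\leq k\leq n'$. Let $f$ be the function $\tr\phi'(x')^k$ on the cotangent bundle of the smooth locus of $M'$, transported to $M$ by $\Phi$. We show that $f$ is constant on the general Hitchin fibre of $Y$ in the central multidegree.

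Locally on $M$, the function $f$ is a polynomial in regluing fields of $Y'$, which are derivations of $\cO_M$. Along the double locus $xy=0$, every derivation restricts to a logarithmic vector field on each branch. By Hartogs' theorem, $f$ is therefore regular on the cotangent bundle of the smooth locus of $M$, and on the logarithmic cotangent bundle of each $B_p$.

For $a\in A^\circ$ we obtain a rational function $f_a$ on $P_a^{\bd}$, and likewise on $P_a^{\bd^T}$. It is regular on the stable locus. By Lemma \ref{vs}, it has no pole along $D_{a,p,j}$ in cases (2) and (3) of Proposition \ref{generic}. The next lemma deals with case (4).

\begin{lema}\label{cone}
Let $n=2$, and let $p$ be a branch of a separating node with $\tau_p=0$. Then $f_a$ has no pole along $D_{a,p,j}$.
\end{lema}
\begin{proof}
Let $Y_1\ni p$ and $Y_2\ni q$ be the two sides. At a point of $\fD_p^{\bd}$ there is an extension $0\to F_1\to E\to F_2\to0$. Here $F_i\subset V|_{Y_i}$ consists of the sections with value in $\ell_i$, where $\ell_1=\ker\gamma$ and $\ell_2=\im\gamma$. By Proposition \ref{generic}(4), at a general point $F_1$ and $F_2$ are stable with $\eps=0$. The points with these $F_1,F_2$ have only scalar automorphisms. They form a surface
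\[
\Sigma=\PP(F_{1,p})\times\PP(F_{2,q}),
\]
whose normal bundle in $\fD_p^{\bd}$ is trivial.

On $\Sigma$, every subsheaf which has rank one on some component has $\eps<0$. This is an open condition. For a vector bundle it implies stability, by \eqref{pos}, because saturated subsheaves with all ranks in $\{0,2\}$ have $c=0$. So near $\Sigma$ we may view $f$ as a section of $\Sym^k\mathcal T$ with poles only along $\fD_p^{\bd}$, where $\mathcal T$ is the logarithmic tangent bundle and $k\leq2$.

The normal bundle of $\fD_p^{\bd}$ is $\ell_1^{-1}\otimes V_q/\ell_2$. Since $\gamma$ identifies $V_p/\ell_1$ with $\ell_2$, this equals
\[
\Hom(\ell_1,V_p/\ell_1)\otimes\Hom(\ell_2,V_q/\ell_2).
\]
The sequence $0\to V_p/\ell_1\to F_{1,p}\to\ell_1\to0$ and its analogue at $q$ show that it restricts to $\cO(-2,-2)$ on $\Sigma$. Embed $\Sigma$ as a quadric $\{Q=0\}\subset\PP^3$. Then $\mathcal T|_\Sigma$ is an extension of a trivial bundle by the Atiyah algebra of $\cO_\Sigma(-2)$, which is
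\[
\mathcal K=\ker\bigl(dQ:\cO_\Sigma(1)^4\to\cO_\Sigma(2)\bigr).
\]
A pole of order $m\geq1$ would give, for general $\Sigma$, a nonzero section of
\[
(\Sym^i\mathcal K)(-2m)\subset\Sym^i\C^4\otimes\cO_\Sigma(i-2m)
\]
for some $i\leq2$. This forces $i=2$ and $m=1$. The section is then a constant tensor whose contraction with $dQ$ vanishes on $\Sigma$, so it is zero. Hence $f$ has no pole along $\fD_p^{\bd}$, and Lemma \ref{vs} finishes the proof.
\end{proof}

Let $n=2$, let $T$ be a tail with $d_T$ odd, and let $R$ be the rest of $Y$. The group $J_T$ consists of the elements of $J_a$ which are trivial over $R$. Let $K_T$ be the identity component of the kernel of the norm $J_T\to\Pic^0(T)$.

\begin{lema}\label{tail}
For general $a$, the function $f_a$ on $P_a^{\bd}$ is invariant under $K_T$.
\end{lema}
\begin{proof}
Let $p,q$ be the branches of the node of $T$, with $\tau_p<0$. By Proposition \ref{generic}(2), $D=D_p^{\bd}=D_q^{\bd^T}$ is not empty. Let $f_0$ and $f_1$ be the functions given by $f$ on the logarithmic cotangent bundles of the two branches $B_p^{\bd}$ and $B_q^{\bd^T}$.

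\emph{Step 1: $f_1$ is $J_T$-invariant.} By Proposition \ref{divisors}(2), it is regular on a general $J_T$-orbit in $P_a^{\bd^T}$. Decompose it into eigenfunctions for the torus of $J_T$. The weights of an eigenfunction in $t_{q,1}$ and $t_{q,2}$ have sum zero. Both are nonnegative, since there is no pole along $D_{a,q,j}$. If $T$ is nodal, the weights over its singular point also vanish, by Proposition \ref{generic}(3) applied to both branches. So the function descends to a complete variety and is constant on the orbit.

\emph{Step 2: reduction to $D$.} By Proposition \ref{divisors}(1), the poles of $f_0$ on $P_a^{\bd}$ are invariant under rescaling $t_{p,1}$. The argument of Step 1 shows that $f_0$ is invariant under this rescaling. So it suffices to prove that the restriction of $f_0$ to $D_{a,p,1}$ is $K_T$-invariant.

\emph{Step 3: comparison along $D$.} Let $\sigma$ be a trivialisation of the tensor product of the two conormal bundles of $D$. Locally write $\sigma=x\otimes y$, where $x$ and $y$ are equations of $D$ in the two branches. Then $\sigma$ identifies the two logarithmic cotangent bundles along $D$ by
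\[
\iota_\sigma:\ r\,\frac{dx}{x}+\eta\longmapsto -r\,\frac{dy}{y}+\eta\qquad(r\in\C,\ \eta\in T^*D).
\]
A smoothing of $Y$ gives such a $\sigma$, through the equation $xy=t$ of \ref{facts}. The regluing fields of $Y$ extend and kill $t$, so they take equal values on covectors which correspond under $\iota_\sigma$. Hence $\iota_\sigma$ identifies covectors which have the same Higgs field on the smooth locus of $Y$.

In the same way a smoothing of $Y'$ gives a trivialisation $\sigma'$ with $f_0=f_1\circ\iota_{\sigma'}$. Write $\sigma'=u\sigma$. The unit $u$ is defined outside codimension two in $D$, hence on all of $D$. We obtain, with a fixed sign,
\begin{equation}\label{shift}
f_0(\phi)=f_1\bigl(\phi\pm\lambda(\phi)\,d\log u\bigr)\qquad\text{along }D.
\end{equation}

\emph{Step 4: the unit $u$.} A point of $D_p^{\bd}$ consists of bundles $V_T$ and $V_R$, with lines $\ell_T$ and $\ell_R$ at the node. At a general point $V_T$ is stable. Every line in its fibre at the node is then the fibre of a rank one subsheaf of the maximal degree $(d_T-1)/2$. Indeed, the sections with value in that line form a bundle of even degree, which is not stable. So the stability of the glued sheaf does not depend on $\ell_T$, and $u$ is constant along the projective line of all $\ell_T$. Since $V_T$ is determined by its determinant, $u$ is a function of
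\[
z=(\det V_T,V_R,\ell_R).
\]
Regluing at a point of $T$ changes $z$ only through $\tr\xi$. Hence the Higgs field $d\log u$ is scalar on $T$, and its restrictions to $T$ and to $R$ depend only on $z$.

Along a general $K_T$-orbit in $D_{a,p,1}$, the data $z$, $\phi|_R$, $\lambda(\phi)$ and $h(\phi)$ are constant. So the Higgs fields on the right of \eqref{shift} have constant restriction to $R$ and a constant characteristic polynomial. This polynomial is general, since the shift is an automorphism of the logarithmic cotangent bundle along $D$. These Higgs fields therefore lie in one $J_T$-orbit, and $f_1$ is constant on them by Step 1 and continuity.
\end{proof}

\begin{prop}\label{constant}
For general $a$, the function $f_a$ is constant on $P_a^{\bd}$.
\end{prop}
\begin{proof}
First we show that $f_a$ is regular. For $n\geq3$ this is Proposition \ref{divisors}. For $n=2$, a polar divisor is a component of some $\Theta_T$. So it is pulled back from a divisor in $\Pic(S_a|_T)$ which is invariant under $\pi^*\Pic^0(T)$. By Lemma \ref{tail} it is also invariant under $K_T$. These two groups generate $\Pic^0(S_a|_T)$, so there is no such divisor.

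Now decompose $f_a$ into eigenfunctions for the torus of $J_a$. The character of a nonzero eigenfunction is given by its weights $m_{p,j}=-m_{q,j}$ in the gluing maps. Their sums $m_p=\sum_jm_{p,j}$ satisfy $\sum_{p\in X_v}m_p=0$ for each $v$. By Proposition \ref{generic}(2),
\[
m_{p,j}\geq0\quad\text{whenever some small flow has }\tau_p<0 .
\]
Suppose some $m_p\neq0$. Starting from a small flow $\tau$, consider the flows $\tau+sm$ for $s\geq0$. They stay small until a value $\tau_p+sm_p$ with $m_p<0$ reaches $-\frac12$. Just before that we have a small flow which is negative at $p$, a contradiction. So all $m_p$ vanish.

Every node has a branch $p$ with $m_{p,j}\geq0$ for all $j$. This follows from the displayed inequality, except at a separating node with $\tau_p=0$. There it follows from Proposition \ref{generic}(2) if $n\geq3$, and from Lemma \ref{cone} if $n=2$. Hence all $m_{p,j}$ vanish. So $f_a$ descends to a torsor under an abelian variety and is constant.
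\end{proof}

\section{The exceptional cases}\label{S6}

\begin{prop}\label{counter}
In each of the two cases of Theorem \ref{sharp}, there are arbitrarily many non-isomorphic stable curves of genus $g$ with isomorphic spaces $U_Y(n,d)$. In case $(1)$ with $n=2$, the same holds for $G_Y(2,d)$.
\end{prop}
\begin{proof}
We use the fact that a finite group has only finitely many conjugacy classes of homomorphisms to a given complex linear algebraic group.

In case (2), take $Y$ smooth, with Jacobian $J$. By \cite{NR1}, $U_Y(2,d)\cong(\PP^3\times J)/J[2]$ for a homomorphism $J[2]\to PGL_4$. There are abelian surfaces which are the unpolarised Jacobian of arbitrarily many curves \cite{Ha,Lg}. Arbitrarily many of these curves then give conjugate homomorphisms, which proves the claim.

In case (1), tensor by a power of $\omega$ so that $\chi=0$. Stability now means that $\chi(F)<0$ for all $0\neq F\subsetneq E$. Let $Y$ be a chain $T_1\cup C\cup T_2$. Here the $T_i$ are smooth elliptic curves, and $C$ is a fixed smooth two-pointed curve of genus $g-2$, omitted if $g=2$. Put $J=\Pic^0(Y)$.

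\emph{Step 1: fixing the determinant.} The scheme $\{PQ=QP=0\}$ is reduced and Frobenius split in positive characteristic \cite{St,MT}, so it is Du Bois \cite{Sw2}. A variety which is smooth outside a Du Bois Cartier divisor has rational singularities \cite[Theorem 5.1]{Sw1}. By \ref{facts} and Boutot's theorem \cite{Bo}, the relative moduli space of semistable sheaves over a versal deformation of $Y$ has rational singularities. It is flat over the base, so $U_Y(n,d)$ is Cohen--Macaulay.

The determinant is a rational map from this total space to a torsor under an abelian scheme. It is a morphism, because the singularities are rational. Let $P_Y\subset U_Y(n,d)$ be its fibre over the class of a fixed divisor supported at the branches. Then $P_Y$ is Cohen--Macaulay and
\[
U_Y(n,d)\cong(P_Y\times J)/J[n].
\]

\emph{Step 2: stable sheaves.} Write $Y=T\cup R$, where $T$ is one of the tails, $p\in T$ and $q\in R$. For $0<i<n$ let $V_i$ be the stable bundle on $T$ of rank $n$ and determinant $\cO(ip)$. For a stable sheaf $E$, let $V'$ be $E|_T$ modulo torsion, and let $V''(-p)$ be the subsheaf supported on $T$. Then $V'\subset V''$ has colength $b$. By stability, all Harder--Narasimhan slopes of $V'$ and $V''$ lie strictly between $0$ and $1$. Since $n\leq3$, both bundles are stable. So $b=0$, or $n=3$ and $b=1$.

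The stable locus of $P_Y$ is therefore covered by the pairs $(W,\gamma:V_{1,p}\to W_q)$ and, if $n=3$, the pairs $(W,\gamma:W_q\to V_{2,p})$, where $W$ is a sheaf on $R$. Proper subbundles of $V_1$ have degree at most $0$, and proper quotient bundles of $V_2$ have slope at least $1$. So for invertible $\gamma$ it suffices to test stability on subsheaves whose rank on $T$ is $0$ or $n$. This condition does not involve $T$. For singular $\gamma$ in the first chart there is one further condition: $\ker\gamma$ must not be the fibre of a line subbundle of $V_1$ of degree $0$. For $n=3$ these fibres form a curve in the plane $\PP(V_{1,p})$.

\emph{Step 3: the gluing for $n=3$.} Enlarging $V_1$ at $p$ along a line outside that curve gives $V_2$. The space $H=\Hom(V_1,V_2)$ has dimension $3$, so its general element $\beta$ arises in this way. Each of $\ker\beta(p)$ and $\im\beta(p)$ determines $\beta$ up to a scalar, so they define two birational maps of planes. Their tensor product is proportional to $\wedge^2\beta(p)$, which is quadratic in $\beta$. So both maps are linear. Identify $H$ with $V_{1,p}$ by the first. Then $\beta_v(p)v=0$ for all $v$, so $\beta_v(p)=v\wedge(\cdot)$ for an isomorphism $\wedge^2V_{1,p}\cong V_{2,p}$, canonical up to a scalar.

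A pair $(W,\gamma)$ in the first chart with $\ker\gamma=\C v$ is glued to the pair $(W_1,\gamma_1)$ in the second. Here $W_1\subset W$ consists of the sections with value in $\im\gamma$, and $\gamma_1$ is the composite
\[
W_{1,q}\to\im\gamma\cong V_{1,p}/\C v\xrightarrow{\ v\wedge\ }\wedge^2V_{1,p}.
\]
This does not involve $T$ either.

\emph{Step 4: changing the tail.} Let $Y'=T'\cup R$, and choose an isomorphism $V_{1,p}\cong V'_{1,p'}$. If $n=2$, Step 2 gives an isomorphism between the stable loci of $P_Y$ and $P_{Y'}$. If $n=3$, Steps 2 and 3 give one outside codimension two. We claim that it extends to $P_Y\cong P_{Y'}$ when $(g,n)\neq(2,2)$.

The non-stable locus has codimension at least two, by \eqref{kappa}. Indeed, for $n=3$ every summand has $\kappa\geq\frac32$. For $n=2$, the slope argument of Step 2 shows that a stable summand of rank one on a tail is supported on that tail. So some summand has $\kappa\geq2$, and the others have $\kappa\geq1$.

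The ample bundle in Simpson's construction \cite{Si} is, up to a positive power,
\[
\det H^0(E(l))^{m}\otimes\det H^0(E(m))^{-l}\qquad(l\gg m\gg0),
\]
because $\chi=0$. This is a positive power of $\det R\Gamma(E)^{-1}$. On the two charts the latter equals $\det R\Gamma(W(-q))^{-1}$ and $\det R\Gamma(W)^{-1}$, so it is preserved. Taking Proj of the section rings identifies the normalizations of $P_Y$ and $P_{Y'}$. The closure of the graph of our map is then finite over both varieties and an isomorphism in codimension one. Both are Cohen--Macaulay, so the claim follows.

\emph{Step 5: conclusion.} Apply Step 4 to both tails. It shows that $P_Y$ is a fixed variety with commuting actions of $PGL_n\times PGL_n$ and $\Pic^0(C)[n]$. For $g=n=2$ we use only its stable locus. The group $T_i[n]$ acts through the $i$-th factor, by means of the isomorphisms $V_1\otimes\ell\cong V_1$ for $\ell\in T_i[n]$.

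Let $\mathfrak o$ be the ring of integers of an imaginary quadratic field of large class number. For an ideal $\mathfrak a$ take $T_1=\C/\mathfrak a$ and $T_2=\C/\mathfrak a^{-1}$. Since $\mathfrak a\oplus\mathfrak a^{-1}\cong\mathfrak o^2$, the surface $T_1\times T_2$ does not depend on $\mathfrak a$. The number of resulting curves is at least half the class number. So arbitrarily many of them give conjugate homomorphisms $(T_1\times T_2)[n]\to PGL_n\times PGL_n$, and hence isomorphic moduli spaces. For $n=2$ the stable loci correspond. They consist of vector bundles, so they equal $G_Y(2,d)$. The space $U_Y(2,d)$ for $g=2$ was covered by case (2).
\end{proof}

\section{Torelli type theorem}\label{S7}

\begin{thm}\label{final}
Let $M$ and $M'$ be as in \ref{facts}, for triples $(Y,n,d)$ and $(Y',n',d')$ with $n\geq n'\geq2$. Suppose that $(Y,n,d)$ is not exceptional, and that $M$ and $M'$ are isomorphic outside closed subsets of codimension at least three. Then $n=n'$ and $Y\cong Y'$.
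\end{thm}
\begin{proof}
\emph{Step 1: the Hitchin maps correspond.} Let $\bd$ be central. Choose a nonempty open set $O\subset B^{\bd}$ of very stable bundles which is mapped isomorphically onto a set $O'$ of very stable bundles on $Y'$. Identify $T^*O$ with $T^*O'$. The functions $\tr\phi'(x')^k$ generate the pullback of $\C[A']$. By Proposition \ref{constant} they come from rational functions on $A$. These are regular, because $h_E$ is finite and surjective. So $h'=\mu\circ h$ for a $\C^*$-equivariant morphism $\mu:A\to A'$.

The map $\mu$ is finite and surjective, since $h_E$ and $h'_{E'}$ are. It has degree one, since the general fibre of $h'$ is irreducible. So $\mu$ is an isomorphism. Comparing the largest weights and the dimensions gives $n=n'$ and $g=g'$. By equivariance, $\mu$ restricts to a linear isomorphism $A_n\to A_n'$.

Suppose that $h$ is smooth along $F_a$ and that $S_a$ and $S'_{\mu(a)}$ are reduced. By Lemma \ref{flows}, the isomorphism $F_a\cong F'_{\mu(a)}$ matches the invariant vector fields. The closure of its graph over a connected component is thus a coset of an algebraic subgroup which projects birationally to both Jacobians. Hence
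\begin{equation}\label{jac}
\Pic^0(S_a)\cong\Pic^0(S'_{\mu(a)}).
\end{equation}

\emph{Step 2: the pluricanonical map.} Let $\psi:Y\to\PP(A_n^*)$ be the map given by $\omega^n$. It is an embedding for $n\geq3$ \cite{DM}. For $n=2$ and a finite subscheme $\zeta$, the dual of $H^1(I_\zeta\otimes\omega^2)$ is $\Hom(I_\zeta,\omega^{-1})$. A nonzero homomorphism with support $Z$ forces
\[
w_Z+|\partial Z|\leq\operatorname{length}(\zeta\cap Z).
\]
So for $g\geq3$, $\psi$ embeds every subscheme of length two which is not contained in a tail. In every genus it maps each tail two-to-one onto a line. If $g=2$ and there is no tail, $\psi$ is a double cover of a conic.

Let $\Delta=A_n\setminus A^\circ$. It consists of the sections which vanish at a node or have a multiple zero. Its components of codimension one are the dual varieties of the following:
\begin{itemize}
\item the curves $\psi(Y_v)$ which are not lines;
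\item the images of the nodes;
\item the images of the smooth points of $Y$ at which $\psi$ ramifies.
\end{itemize}
The sections which vanish on a whole component have codimension at least two.

\emph{Step 3: $\mu$ matches these components with those of $\Delta'$.} The situation is now symmetric in the two curves. So it suffices to exclude that $s\in\Delta$, $s$ vanishes on no component, and $\mu(s)\notin\Delta'$. In that case $F_s$ is connected and $h$ is smooth along it. By \eqref{jac}, $\Pic^0(S_s)$ is semi-abelian. Applying \eqref{jac} also to a general section shows that its abelian part has the same dimension as for general $s$.

A reduced curve has semi-abelian Jacobian only if it is seminormal \cite[\S9.2]{BLR}. If $s$ vanishes at a node, the parts of $S_s$ over the two branches meet in a non-reduced scheme, so $S_s$ is not seminormal. The singularity $z^n=x^m$ with $m\geq2$ is seminormal only for $n=m=2$. Hence $n=2$, $s$ is nonzero at the nodes, and $s$ has a double zero on some $X_v$.

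The dimension of the abelian part is the sum of the genera of the components of the normalization of $S_s$. Over $X_v$ the general value is $2g_v-1+w_v$. A double zero lowers it, unless the cover splits and $w_v=1$. So $w_v=1$ and $s|_{X_v}=\beta^2$, where $\beta$ is a section of the pullback of $\omega$. On a smooth tail $\beta$ would vanish at the node. So $X_v=\PP^1$, and $Y_v$ is a tripod or a nodal tail.

Over $X_v$ the spectral curve is a pair of lines meeting once. The degrees $k_+,k_-$ of $L$ on them are constant on $F_s$, and $k_++k_-=d_v+1$, where $d_v$ is the degree on $Y_v$ of the bundles in $O$. The involution $\phi\mapsto-\phi$ of $F_s$ exchanges the two degrees. So $k_+=k_-=k$, and a general $E\in O$ pulls back to $\cO(k)\oplus\cO(k-1)$ on $X_v$. The restrictions of $L$ to the two lines are the $\phi$-invariant quotient line bundles. Hence no Higgs field on $E$ with polynomial $s$ preserves $\cO(k)$.

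On the other hand, preserving $\cO(k)$ is at most one linear condition on the traceless Higgs fields on $E$. Since $h_E$ is finite, the image of this subspace is an irreducible closed set of codimension at most one in $A_2$. It lies in the locus of sections which are squares on $X_v$. For a tripod that locus is an irreducible quadric, so the image contains $s$. For a nodal tail it is the union of two hyperplanes, given by $\beta(p)=\pm\beta(q)$ at the singular point. With the plus sign, $\beta$ descends to the tail and vanishes at the attaching node. So $s$ lies in the minus hyperplane. The image also lies in it, because for general $E$ the two fibres of $\cO(k)$ are distinct eigenlines of a traceless matrix. So again the image contains $s$, a contradiction.

\emph{Step 4: recovering the curve.} By biduality, the projective isomorphism induced by $\mu$ matches the curves and points listed in Step 2. For $n\geq3$ their union is $Y$, and the proof is complete.

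Let $n=2$ and $g\geq3$. The union of the listed curves is the embedded subcurve $Y^\flat$ formed by the components which are not tails. Outside $Y^\flat$, the list contains three points on the line of each smooth tail and two on the line of each nodal tail. Each tail supports a section of $\omega^2$ which vanishes on all other components. So the projection from the span of $Y^\flat$ contracts these lines to distinct points. This groups the listed points by tails, and determines each line and the point where it meets $Y^\flat$. A line with three further points gives the smooth tail which is branched over all four points. A line with two further points gives the nodal tail. Hence $Y\cong Y'$.

Let $n=g=2$. If $Y$ is a union of two tails, the list contains only points. The two lines are those which contain at least three of them, and we conclude as before. Otherwise the list contains a conic. The curve $Y$ is its double cover, with branch divisor the sum of the images of the ramification points and twice the images of the nodes. It remains to see that $\mu$ does not exchange these two kinds of points. A general $s$ vanishing at a node vanishes simply on both branches and has simple zeros elsewhere. All Higgs fields with polynomial $s$ are then regular, so $h$ is smooth along $F_s$, and $\Pic^0(S_s)$ is not semi-abelian. A general $s$ vanishing at a ramification point gives a nodal spectral curve. By \eqref{jac} the two cannot correspond.
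\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{sharp}]
For Theorem \ref{main} we may assume $n\geq n'$. The assertion on Gieseker bundles is a special case of Theorem \ref{final}. By Lemma \ref{codim}, an isomorphism $U_Y(n,d)\cong U_{Y'}(n',d')$ identifies the stable loci outside closed subsets of codimension at least three, so Theorem \ref{final} applies again. Theorem \ref{sharp} follows from Theorem \ref{main} and Proposition \ref{counter}.
\end{proof}

\end{document}
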